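\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\rd}{\,{\rm d}}
\newcommand{\ee}{{\rm e}}
\newcommand{\ve}{\varepsilon}
\newcommand{\jy}{\langle y\rangle}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}

\begin{document}
\title{\bf Special fast diffusion with general data.\\
Exact slow asymptotics and basin of attraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the fast diffusion equation $u_t={\rm div}(u^{m-1}\nabla u)$ in $\RR^d$, $d\ge3$, with $m=(d-4)/(d-2)$, near the extinction time of the pseudo-Barenblatt solutions. Bonforte, Grillo and V\'azquez proved that the relative entropy is $O(s^{-1/2})$ in the rescaled time $s$, for data trapped between two profiles and with a radially dominated integrable perturbation. We remove all the pointwise assumptions and find the exact asymptotics. Every integrable perturbation splits into a part that concentrates at the origin and a part that escapes to infinity as a Gaussian in $\log|y|$. If the initial entropy is finite, the masses of these two parts give, respectively, the limit of the entropy and the coefficient of $s^{-1/2}$.

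For bounded data below the singular Barenblatt profile we also determine the basin of attraction of each profile: convergence holds if and only if the relative mass in the ball of radius $R$ is $o(\log R)$. Throughout this basin we compute the relative error to first order.
\end{abstract}

\section{Introduction}

This paper concerns the behaviour near extinction of nonnegative solutions of the fast diffusion equation
\begin{equation}\label{FDE}
\partial_tu=\nabla\cdot(u^{m-1}\nabla u),\qquad x\in\RR^d,\quad d\ge3,\quad m=m_*=\frac{d-4}{d-2}.
\end{equation}
The equation has explicit pseudo-Barenblatt solutions which vanish at a time $T$. In the self-similar variables $v(s,y)$ of Section \ref{s.prel}, where $s\to\infty$ as $t\to T$, they become the stationary profiles
\[
V_D(y)=(D+|y|^2)^{-(d-2)/2},\qquad D>0 .
\]
All of them lie below the singular profile $V_0=|y|^{2-d}$. For $m\ne m_*$ the analogous profiles attract suitable nearby solutions exponentially fast \cite{BBDGV}. For $m=m_*$ there is no spectral gap. Bonforte, Grillo and V\'azquez \cite{BGV} identified the linearized flow with the heat flow on a manifold with a cylindrical end. Assuming
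\begin{equation}\label{BGVhyp}
V_{D_0}\le v_0\le V_{D_1}\quad(D_0>D_1>0),\qquad |v_0-V_D|\le f(|y|)\in L^1(\RR^d),
\end{equation}
they proved that the relative entropy $\cF$ is $O(s^{-1/2})$. They deduced the uniform bounds $v-V_D=O(s^{-1/4})$ and $v/V_D-1=O(s^{-(1-\ve)/d})$. They also asked whether these rates are optimal, whether more general data can be treated, how the constant depends on the data, and what the next profile is.

Fila, King and Winkler \cite{FKW} addressed the first two questions by means of barriers. If $V_D-v_0\ge0$ is comparable to $|y|^{-d}(\log|y|)^{-\gamma}$ at infinity, with $0<\gamma<1$, they obtain the uniform rate $s^{-\gamma/2}$. They also show that convergence from below is never faster than $s^{-1/2}$. These results were sharpened by Fila and Winkler \cite{FW}, and we claim no novelty for the mere appearance of the exponent $1/2$ in the uniform norm. For $m>0$, Daskalopoulos and Sesum \cite{DS} had proved convergence, without rate, with no radial majorant. They also showed how to drop the lower barrier, and that without the upper barrier a solution may outlive the time $T$.

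Our main result needs no pointwise assumption. If $v_0\ge0$ has finite entropy and $v_0-V_D\in L^1(\RR^d)$, then
\begin{equation}\label{intro}
\cF[v(s)]=\frac{d-2}{2}\,D\,M_*+\frac{(M-M_*)^2+o(1)}{2\,|\mathbb S^{d-1}|\sqrt{2\pi s}},
\qquad M=\int(v_0-V_D),\quad M_*=\int u(T-).
\end{equation}
The residual mass $M_*$ vanishes if $v_0\le V_0$, in particular under \eqref{BGVhyp}, but it can be positive for smooth perturbations of arbitrarily small mass. We find the second profile in $L^1$ for all integrable perturbations, and uniformly for those with $v_0$ bounded and below $V_0$. For bounded data below $V_0$ we go beyond integrability, and prove that
\[
v(s)\to V_D\quad\Longleftrightarrow\quad\int_{B_R}(v_0-V_D)\rd y=o(\log R)\ \text{ as }R\to\infty ,
\]
with an explicit formula for the error. This answers the four questions of \cite{BGV}. The proofs rest on two facts.

(i) On the cylinder $\RR\times\mathbb S^{d-1}$ the nonlinear flow is exactly a heat equation with a localized source of zero mean. After an even reflection the source acts through a kernel that is integrable in time.

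(ii) When the Fisher information is small, the set where $v$ is large has small capacity. Mass carried by such a set cannot diffuse away before time $T$. This restores an entropy--entropy production inequality, once the contribution of $M_*$ is subtracted.

The paper is organized as follows. Section \ref{s.prel} fixes the setting and Section \ref{s.main} states the results. Section \ref{s.lin} collects the linear estimates. Facts (i) and (ii) are developed in Sections \ref{s.below} and \ref{s.ent}, and the main results are proved in Section \ref{s.proofs}. A smoothing estimate is postponed to the Appendix.

We close with some related work. The pressure variable and the comparison with the heat equation in $\log|y|$ appear in \cite{FKW}. The criterion above is a nonlinear analogue of the stabilization theorem of Repnikov and Eidelman \cite{RE}. Barenblatt profiles with a time-dependent parameter were used, in another range of $m$, by Dolbeault and Toscani \cite{DT}. Concentration of mass for fast diffusion with a confining potential was found by Carrillo, G\'omez-Castro and V\'azquez \cite{CGV}. There the Dirac mass accompanies a singular integrable steady state, while here it accompanies a bounded one.

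\subsection*{List of notations}
\noindent $k=(d-2)/2=1/(1-m)$, \ $\omega=|\mathbb S^{d-1}|$, \ $\jy=(1+|y|^2)^{1/2}$, \ $\xi=\log|y|$, \ $\theta=y/|y|$.

\noindent $\Phi(v)=v^m/m$, or $\Phi(v)=\log v$ if $d=4$.

\noindent $V_\lambda=(|y|^2+\lambda)^{-k}$ for $\lambda\in\RR$, with the value $+\infty$ where $|y|^2+\lambda\le0$.

\noindent $\rd\nu=V_D^{2-m}\rd y=(D+|y|^2)^{-d/2}\rd y$. The norms of $L^q(\RR^d)$ and $L^q(\nu)$ are $\|\cdot\|_q$ and $\|\cdot\|_{q,\nu}$.

\noindent $\gamma_\tau(\xi)=(4\pi\tau)^{-1/2}\ee^{-\xi^2/4\tau}$.

\noindent $\chi$ is a fixed function in $C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$.

\noindent Integrals with no other indication are over $\RR^d$, with respect to Lebesgue measure. We write $a\asymp b$ if $cb\le a\le Cb$.

\section{Preliminaries: rescaling, solutions and entropy}\label{s.prel}

\subsection{Rescaled flow equation}
By scaling we may take $T=1/4$. Put
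\begin{equation}\label{scaling}
v(s,y)=\ee^{2kds}\,u(t,\ee^{2ks}y),\qquad t=t(s)=T(1-\ee^{-4s}),
\end{equation}
so that $v(0)=u(0)=v_0$. Let $p=v^{m-1}$ and $\phi=p-|y|^2$, that is, $v=(|y|^2+\phi)^{-k}$. Then \eqref{FDE} becomes
\begin{equation}\label{FP}
\partial_sv=\Delta\Phi(v)+2k\nabla\cdot(yv)=-k\nabla\cdot(v\nabla\phi),
\end{equation}
or equivalently
\begin{equation}\label{phi}
\partial_s\phi=p\,\Delta\phi-k\nabla p\cdot\nabla\phi .
\end{equation}
Each $V_\lambda$ with $\lambda\ge0$ is a stationary distributional solution of \eqref{FP} in $\RR^d$.

Equation \eqref{FP} is invariant under $v\mapsto R^{d-2}v(s,Ry)$. Suppose that, during a time interval of fixed length, $p\asymp R^2$ on an annulus $|y|\asymp R$, or $p\asymp1$ on a fixed ball. After scaling, the equation is uniformly parabolic there, and all derivatives of $p$ are bounded in smaller cylinders \cite{LSU}. For every constant $\lambda$, \eqref{phi} is then a linear equation for $\phi-\lambda$ with smooth coefficients. Hence, in smaller cylinders, $|\phi-\lambda|$ and $R^j|\nabla^j\phi|$, $j\ge1$, are bounded by a multiple of the mean of $|\phi-\lambda|$, and Harnack's inequality holds if $\phi\ge0$. We call these the \emph{interior estimates}.

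\subsection{The class of solutions}
A datum is \emph{regular} if both $v_0$ and $\phi_0=v_0^{m-1}-|y|^2$ are bounded. Data satisfying \eqref{BGVhyp} are regular. Solving Dirichlet problems in large balls gives a solution, smooth for $s>0$, with
\[
\inf\phi_0\le\phi\le\sup\phi_0,\qquad v\le\ee^{2kds}\sup v_0 .
\]
Thus $p\asymp\jy^2$ on bounded time intervals. Kato's inequality with the weight $\jy^{-3}$ gives uniqueness and comparison among solutions with this last property. With the weight $\jy^{-\ve}$ and $\ve\to0$ we find that, for two regular solutions, $\int(v-\tilde v)_+$ is nonincreasing, and $\int(v-\tilde v)$ is constant if $v_0-\tilde v_0\in L^1$. Comparing $u$ with $\sigma^{-k}u(\sigma t,x)$, $\sigma>1$, gives the B\'enilan--Crandall estimate \cite{BC}:
\begin{equation}\label{BC}
t\mapsto t^{-k}u(t,x)\quad\text{is nonincreasing on }(0,T).
\end{equation}

We use two larger classes of data.

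\smallskip
\noindent (A) $v_0\ge0$ and $v_0-V_D\in L^1(\RR^d)$ for some $D>0$.

\noindent (B) $v_0$ is bounded and $0\le v_0\le V_0$.
\smallskip

In case (A), call a datum \emph{elementary} if it is regular and equals $V_D$ outside a ball. The elementary data
\begin{equation}\label{approx}
v_0^n=\min\{\max\{v_0,V_D/n\},nV_D\}\ \text{ in }B_n,\qquad v_0^n=V_D\ \text{ outside }B_n,
\end{equation}
lie between $v_0$ and $V_D$, and $\|v_0^n-v_0\|_1\to0$. We define $v=\lim v^n$ by $L^1$ contraction. Contraction, conservation of relative mass and \eqref{BC} pass to the limit. In case (B) we define $v$ as the decreasing limit of the regular solutions with data $\max\{v_0,V_n\}$. Comparison passes to the limit. By contraction, the two definitions agree when both apply.

For $d\ge5$ we obtain the solution of Herrero and Pierre \cite{HP}. For $d=3,4$ the Cauchy problem may have several solutions, and our statements refer to the one just defined.

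\subsection{Entropy}
The relative entropy and the Fisher information of \cite{BBDGV,BGV} are
\[
\cF[v]=k\int\Theta,\quad \Theta=V_D^{m-1}(v-V_D)-\Phi(v)+\Phi(V_D),\qquad \cI[v]=k^2\int v|\nabla\phi|^2 .
\]
Put $f=D-\phi$. Since $\partial_v\Theta=f$ and $\partial_\lambda V_\lambda=-k(|y|^2+\lambda)^{-d/2}$,
\begin{equation}\label{Theta}
\Theta=k\int_0^f\frac{\tau\rd\tau}{(|y|^2+D-\tau)^{d/2}}
=\int_{-\infty}^D(v-V_\lambda)_+\rd\lambda+\int_D^\infty(V_\lambda-v)_+\rd\lambda .
\end{equation}
For elementary data,
\begin{equation}\label{EI}
\cF[v(s_2)]+\int_{s_1}^{s_2}\cI[v(s)]\rd s\le\cF[v(s_1)],\qquad0\le s_1\le s_2 .
\end{equation}
Indeed, multiply \eqref{FP} by $f\zeta^2$, with $\zeta=(1-\xi_+/\ell)_+$, apply Young's inequality, and note that $\int vf^2|\nabla\zeta|^2=O(1/\ell)$ as $\ell\to\infty$.

\section{Statement of the main results}\label{s.main}

Let $v_0$ satisfy (A). By \eqref{BC}, $u_*=\lim_{t\uparrow T}u(t)$ exists in $L^1_{\rm loc}$. The solution of \eqref{FDE} corresponding to $V_D$ tends to zero, so Fatou's lemma gives $\|u_*\|_1\le\|(v_0-V_D)_+\|_1$. We set
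\[
M=\int(v_0-V_D),\qquad M_*=\int u_*,\qquad v_*(s,y)=\ee^{2kds}u_*(\ee^{2ks}y).
\]
Thus $v_*(s)$ tends to $M_*$ times the Dirac mass at the origin. We also set
\[
G(s,y)=\frac1{\omega\sqrt{\pi s}}\exp\Big(-\frac{(\log_+|y|)^2}{4s}\Big).
\]
As $s\to\infty$, $\|G(s)\|_{1,\nu}\to1$ and $\|G(s)\|^2_{2,\nu}\sim(\omega\sqrt{2\pi s})^{-1}$.

\begin{thm}[Exact asymptotics for all integrable perturbations]\label{T1}
Let $d\ge3$, $m=m_*$, and let $v_0$ satisfy {\rm(A)}.
\begin{enumerate}
\item[\rm(i)] As $s\to\infty$,
\[
\big\|v(s)-V_D-v_*(s)-(M-M_*)\,G(s)V_D^{2-m}\big\|_1\to0 .
\]
\item[\rm(ii)] If $\cF[v_0]<\infty$, then
\[
\lim_{s\to\infty}\sqrt s\,\big(\cF[v(s)]-kDM_*\big)=\frac{(M-M_*)^2}{2\omega\sqrt{2\pi}} .
\]
\item[\rm(iii)] If $v_0\le V_0$, then $M_*=0$. On the other hand, for every $M>0$ there are data with $0\le v_0-V_D\in C_c^\infty(\RR^d)$ and relative mass $M$ for which $M_*$ is arbitrarily close to $M$.
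\end{enumerate}
\end{thm}

So, for data in (A) with finite entropy, the bound $\cF=O(s^{-1/2})$ of \cite{BGV} holds if and only if $u$ vanishes as $t\uparrow T$.

For non-integrable perturbations we replace conservation of relative mass by a weighted balance. If $v_0$ satisfies (B) and is not zero, there is for each $s>0$ a unique $\cD(s)>0$ such that
\begin{equation}\label{balance}
\int\big(v_0-V_{\cD(s)}\big)\,\ee^{-(\log|y|)^2/4s}\rd y=0 .
\end{equation}

\begin{thm}[Gaussian mass balance]\label{T2}
Let $v_0$ satisfy {\rm(B)} and
\begin{equation}\label{two}
\int_{B_R}(V_0-v_0)\asymp\log R\qquad\text{for large }R .
\end{equation}
Then $\cD(s)\asymp1$ for large $s$, and
\[
\sup_y\,\jy^{-1/2}|\phi(s,y)-\cD(s)|+\big\|v(s)/V_{\cD(s)}-1\big\|_\infty=O(s^{-1/2}).
\]
If $\cD(s)$ has a limit as $s\to\infty$, the left-hand side is $o(s^{-1/2})$.
\end{thm}

\begin{cor}[Basin of attraction and rates]\label{C1}
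Let $v_0$ satisfy {\rm(B)}, let $D>0$, and put $N(R)=\int_{B_R}(v_0-V_D)$. The following are equivalent:
\begin{enumerate}
\item[\rm(a)] $N(R)=o(\log R)$ as $R\to\infty$;
\item[\rm(b)] $v(s)/V_D\to1$ uniformly in $\RR^d$;
\item[\rm(c)] $v(s)\to V_D$ in $L^1_{\rm loc}(\RR^d)$.
\end{enumerate}
When they hold, put $\cM(s)=\int(v_0-V_D)\ee^{-(\log|y|)^2/4s}\rd y$. Then, uniformly in $y$,
\begin{equation}\label{rel}
\frac{v(s,y)}{V_D(y)}-1=\frac{\cM(s)}{\omega\sqrt{\pi s}\,(D+|y|^2)}+o\Big(\frac{1+|\cM(s)|}{\sqrt s}\Big).
\end{equation}
If $N(R)=(A+o(1))(\log R)^\alpha$ with $0\le\alpha<1$, then $\cM(s)=(A\,\Gamma(1+\alpha/2)+o(1))(4s)^{\alpha/2}$.
\end{cor}

The choice $\alpha=1-\gamma$ gives the rates of \cite{FKW} with their exact constants. No sign condition or pointwise tail asymptotics is imposed on $v_0-V_D$.

\begin{cor}[Uniform second profile]\label{C2}
Let $v_0$ satisfy {\rm(A)} and {\rm(B)}, and put $g=(v-V_D)V_D^{m-2}$. Then
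\[
\|g(s)-MG(s)\|_{1,\nu}+\sqrt s\,\|g(s)-MG(s)\|_\infty\to0 .
\]
In particular,
\[
\sqrt s\,(v(s)-V_D)\to\frac{M\,V_D^{2-m}}{\omega\sqrt\pi},\qquad
\sqrt s\,\Big(\frac{v(s)}{V_D}-1\Big)\to\frac{M\,V_D^{1-m}}{\omega\sqrt\pi}
\]
in $L^q(\RR^d)$, for $1<q\le\infty$ and for $d/2<q\le\infty$ respectively.
\end{cor}

\section{Analysis of the linear case}\label{s.lin}

\subsection{Heat flow on the cylinder}
Let $\cC=\RR\times\mathbb S^{d-1}$, with measure $\rd\xi\rd\theta=|y|^{-d}\rd y$ and Laplacian $\Delta_\cC$. Its heat semigroup $P_\tau$ is the product of the convolution with $\gamma_\tau$ and the heat semigroup of the sphere. Write $F=\bar F(\xi)+F^\perp$, where $\bar F$ is the spherical mean. The sphere has spectral gap $d-1\ge2$, and $\gamma_\tau*\ee^{b|\cdot|}\le2\ee^{b^2\tau+b|\xi|}$. Hence, for $|b|\le1$,
\begin{equation}\label{perp}
|F|\le\ee^{b|\xi|}\quad\Longrightarrow\quad|P_\tau F^\perp|\le C\ee^{-\tau+b|\xi|}.
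\end{equation}
The product structure also gives the usual asymptotics for $F\in L^1(\cC)$ as $\tau\to\infty$:
\begin{equation}\label{gauss}
P_\tau F-\frac{\gamma_\tau}\omega\int_\cC F\quad\text{is $o(1)$ in $L^1(\cC)$ and $o(\tau^{-1/2})$ in $L^\infty(\cC)$.}
\end{equation}

\begin{lem}\label{L.kernel}
If $F$ is even in $\xi$, $|F|\le\ee^{-|\xi|}$ and $\int_\cC F=0$, then $|P_\tau F|\le C(1+\xi^2+\tau)^{-3/2}$.
\end{lem}
\begin{proof}
For $F^\perp$ use \eqref{perp}. For $\tau\le1$ we have $|P_\tau\bar F|\le C\ee^{-|\xi|}$. Since $\bar F$ has zero integral and zero first moment, $\bar F=\Psi''$ with $|\Psi|\le\ee^{-|\xi|}$. So, for $\tau\ge1$,
\[
|P_\tau\bar F|=|\gamma_\tau''*\Psi|\le C\tau^{-3/2}\big(\ee^{-\xi^2/32\tau}+\ee^{-|\xi|/2}\big)\le C(\tau+\xi^2)^{-3/2}.\qedhere
\]
\end{proof}

\subsection{Functional inequalities}
Let $I[f]=\int|\nabla f|^2V_D$. It is proved in \cite[Section 4.2]{BGV} that
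\[
\|f\|_{2,\nu}^2\le2\tau I[f]+C\tau^{-1/2}\|f\|_{1,\nu}^2
\]
for all $\tau\ge1$ and all $f\in L^1(\nu)\cap L^2(\nu)$ with $I[f]<\infty$. Optimizing in $\tau$ gives
\begin{equation}\label{Nash}
\|f\|_{2,\nu}^2\le C\big(I[f]+I[f]^{1/3}\|f\|_{1,\nu}^{4/3}\big).
\end{equation}

\begin{lem}\label{L.level}
Let $K,\ve>0$, and let $f\in L^2(\nu)$ with $\|f\|_{1,\nu}\le K$. If $I[f]$ is small enough in terms of $d,D,K,\ve$, then $\int_{\{|f|>\ve\}}f^2\rd\nu\le C(d,D)\,I[f]$.
\end{lem}
\begin{proof}
Let $A_0=B_1$ and $A_j=B_{2^j}\setminus B_{2^{j-1}}$, so that $\nu(A_j)\asymp1$. By \eqref{Nash}, the $\nu$-means $f_j$ of $f$ on $A_j$ satisfy $|f_j|\le\ve/2$. Hence $|f|\le2|f-f_j|$ on $A_j\cap\{|f|>\ve\}$. By scaling, the Poincar\'e inequality $\int_{A_j}|f-f_j|^2\rd\nu\le C\int_{A_j}|\nabla f|^2V_D\rd y$ holds uniformly in $j$. Sum over $j$.
\end{proof}

\section{Nonlinear estimates below the singular profile}\label{s.below}

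For $\lambda\ge0$ put
\[
\rho_\lambda=V_\lambda-v=k\int_\lambda^\phi\frac{\rd\tau}{(|y|^2+\tau)^{d/2}},\qquad
H_\lambda=k\int_\lambda^\phi\frac{\tau\rd\tau}{(|y|^2+\tau)^{d/2}},
\]
and write $\rho,H$ when $\lambda=0$. Then $\Phi(V_\lambda)-\Phi(v)=|y|^2\rho_\lambda+H_\lambda$, so
\begin{equation}\label{rho}
\partial_s\rho_\lambda=\Delta(|y|^2\rho_\lambda)+2k\nabla\cdot(y\rho_\lambda)+\Delta H_\lambda .
\end{equation}

\subsection{Creation of a lower barrier}
Let $h(\sigma)=\Phi(1)-\Phi(\sigma)$ for $0<\sigma\le1$. The next lemma is proved in the Appendix.

\begin{lem}\label{L.smooth}
Let $\lambda\ge0$ and $0\le\delta\le1/d$. Let $v\le V_\lambda$ be a regular solution with $\int\rho_\lambda(s)|y|^{-\delta}\le K$ for $0\le s\le3$. There are $C$ and $R_0$, depending only on $d,\lambda,K$, such that
\begin{align}
h(v/V_\lambda)&\le Cs^{-1/2}|y|^{(\delta-2)/d}&&\text{for }0<s\le2,\ |y|\ge R_0,\label{layer}\\
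\phi(1,y)&\le C\jy^\delta&&\text{for all }y.\label{barrier}
\end{align}
\end{lem}

\subsection{Moment identities and uniform bounds}
Let $v\le V_0$ be regular, so that $\rho,H\ge0$. Testing \eqref{rho} with $\psi(s,\xi)$ gives
\begin{equation}\label{weak}
\frac{\rd}{\rd s}\int\rho_\lambda\psi=\int\rho_\lambda(\psi_s+\psi_{\xi\xi})+\int H_\lambda|y|^{-2}(\psi_{\xi\xi}+2k\psi_\xi).
\end{equation}
The functions $|y|^d\rho_\lambda$ and $|y|^{d-2}H_\lambda$ are bounded, and are $O(\ee^{\xi})$ as $\xi\to-\infty$. So \eqref{weak} holds whenever $\psi$ and the derivatives shown decay exponentially at $+\infty$ and are $O(\ee^{-\xi/2})$ at $-\infty$. The choice $\psi=\ee^{-\ve^2s-\ve\xi}$, $0<\ve\le1/2$, yields
\begin{equation}\label{mellin}
\ee^{-\ve^2S}\int\rho(S)|y|^{-\ve}+\ve(2k-\ve)\int_0^S\ee^{-\ve^2s}\int H|y|^{-2-\ve}\rd y\rd s=\int\rho(0)|y|^{-\ve}.
\end{equation}

\begin{prop}\label{P.upper}
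Let $v_0$ satisfy {\rm(B)} and
\begin{equation}\label{log}
\int_{B_R}(V_0-v_0)\le K(1+\log R)\qquad\text{for all }R\ge1 .
\end{equation}
Then \eqref{mellin} holds, with right-hand side at most $C/\ve$. The solution is smooth for $s>1$, and
\begin{equation}\label{upper}
0\le\phi\le C\jy^{1/d},\quad H\le C|y|^{2-d}\ee^{-|\xi|}\quad(s\ge1),\qquad
\int_0^1\!\!\int H\,\frac{1+|\xi|}{|y|^2}\rd y\rd s\le C .
\end{equation}
Moreover, for $S\ge0$, $\tau\ge1$ and $\lambda$ in a bounded subset of $[0,\infty)$,
\begin{equation}\label{gmom}
\Big|\int\rho_\lambda(S)\gamma_\tau(\xi)-\int\rho_\lambda(0)\gamma_{\tau+S}(\xi)\Big|\le C\min\{\tau^{-1/2},(1+S)\tau^{-3/2}\}.
\end{equation}
\end{prop}

\begin{proof}
It suffices to prove the estimates for regular data, with constants depending only on $d$, $K$ and the bound on $\lambda$. Indeed, the data $\max\{v_0,V_n\}$ satisfy \eqref{log}, their $\rho$ and $H$ increase with $n$, and smoothness of the limit follows from the interior estimates.

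The bound $\int\rho(0)|y|^{-\ve}\le C/\ve$ follows from \eqref{log} and $\rho\le V_0$. Let $\delta=1/d$ and $q(\tau,\cdot)=\gamma_\tau*\ee^{-\delta|\cdot|}$. For $\xi\ge0$ we have $q_\xi\le0$ and
\[
q_{\xi\xi}+\delta q_\xi=2\delta\int_{-\infty}^0\gamma_\tau'(\xi-\xi')\ee^{\delta\xi'}\rd\xi'\le0 .
\]
As $2k\ge\delta$, also $q_{\xi\xi}+2kq_\xi\le0$ there. Use \eqref{weak} with $\lambda=0$ and $\psi=q(S-s,\xi_+)$, which is $C^{1,1}$ in $\xi$. The last term is nonpositive, and $\psi_s+\psi_{\xi\xi}$ vanishes outside $B_1$. Since $q(\tau,0)$ decreases from the value $1$,
\[
\int\rho(S)\ee^{-\delta\xi_+}\le\int\rho(0)\,q(S,\xi_+)+\int_{B_1}V_0 .
\]
For $S\ge4/\delta^2$ we have $q(S,\xi_+)\le CS^{-1/2}\ee^{-\xi_+/\sqrt S}$, so the right-hand side is bounded. For smaller $S$ we use \eqref{mellin}. Thus $\sup_s\int\rho(s)|y|^{-\delta}\le C$.

Lemma \ref{L.smooth}, applied from each initial time, now gives the bound on $\phi$. The pointwise bound on $H$ follows from its definition. For $s\le1$ put $\sigma=v/V_0$. Then
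\[
H=|y|^2V_0\,[h(\sigma)-(1-\sigma)]\le C|y|^2V_0(1-\sigma)h(\sigma)=C|y|^2\rho\,h(\sigma).
\]
Since $(2-\delta)/d>\delta$, \eqref{layer} bounds the part $|y|\ge R_0$ of the integral in \eqref{upper}. The part $|y|<R_0$ is bounded by \eqref{mellin} with $\ve=1/2$.

Finally, $|H_\lambda|\le H+C|y|^{2-d}\ee^{-|\xi|}$, so the integral of $|H_\lambda||y|^{-2}(1+|\xi|)$ over $[s,s+1]\times\RR^d$ is bounded uniformly in $s\ge0$. Also $|\gamma_\tau''+2k\gamma_\tau'|\le C(1+|\xi|)\tau^{-3/2}$. Hence \eqref{gmom} follows from \eqref{weak} with $\psi=\gamma_{\tau+S-s}$.
\end{proof}

\begin{prop}\label{P.lower}
Under the assumptions of Theorem {\rm\ref{T2}} there is $s_0>2$ such that, for $s\ge s_0-1$,
\begin{equation}\label{lower}
p\asymp\jy^2,\qquad\cD(s)\asymp1,\qquad|\cD'(s)|\le C/s .
\end{equation}
For each $D>0$, with $\cM$ as in Corollary {\rm\ref{C1}},
\begin{equation}\label{DM}
k\,(D-\cD(s))=(1+o(1))\frac{\cM(s)}{\omega\sqrt{\pi s}} .
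\end{equation}
\end{prop}

\begin{proof}
Equation \eqref{balance} reads $A(s,\cD(s))=B(s)$, where $A(s,\lambda)=\int(V_0-V_\lambda)\gamma_s$ and $B(s)=\int\rho(0)\gamma_s$. We have $\gamma_s+s|\partial_s\gamma_s|\le Cs^{-1/2}\ee^{-|\xi|/\sqrt s}$, and $\gamma_s\ge cs^{-1/2}$ for $|\xi|\le\sqrt s$. So \eqref{two} gives $B\asymp1$ and $|B'|\le C/s$ for large $s$. In the same way $|\partial_sA|\le C/s$ for bounded $\lambda$. Moreover,
\[
\partial_\lambda A=k\omega\int_\RR(1+\lambda\ee^{-2\xi})^{-d/2}\gamma_s(\xi)\rd\xi
\]
lies in $(0,k\omega]$ and tends to $k\omega/2$, locally uniformly in $\lambda>0$. The assertions on $\cD$ follow. For \eqref{DM}, note that $A(s,D)-A(s,\cD(s))=\cM(s)/\sqrt{4\pi s}$.

It remains to bound $\phi$ from below in $B_1$. By \eqref{gmom} with a large fixed $\tau$, $\int\rho(s)\gamma_\tau\ge c$ for all large $s$. By \eqref{upper}, $\rho\le\min\{V_0,C\jy^{1/d}|y|^{-d}\}$. So there is a fixed annulus $1/R<|y|<R$ in which $\sup\phi(s)\ge c$ for all large $s$. On every fixed annulus $p\asymp1$ uniformly in time. By Harnack's inequality, for $s\ge s_1$ say, $\phi\ge c$ on $\partial B_1$ and $\phi>0$ for $y\neq0$. Also $\phi(s_1,0)>0$, because $v(s_1)$ is bounded. The minimum principle for \eqref{phi} gives $\phi\ge c$ in $[s_1,\infty)\times B_1$.
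\end{proof}

\subsection{Comparing the nonlinear and the linear flow}
Keep the assumptions of Theorem \ref{T2}, and let $\lambda$ range in a compact subset of $(0,\infty)$. Regard $z=|y|^d\rho_\lambda$ as a function on $\cC$, and for $s\ge s_0$ put
\[
Z(s,\xi,\theta)=z(s,\xi,\theta)+z(s,-\xi,\theta),\qquad
n_\lambda(s)=\sup_{s-1\le s'\le s}\ \sup_y\,\jy^{-1/2}|\phi(s',y)-\lambda| .
\]
By \eqref{upper} and \eqref{lower}, $n_\lambda$ is bounded, and
\begin{equation}\label{zphi}
|z(s,\xi,\theta)|\asymp|\phi(s,y)-\lambda|,\qquad|z(s,-\xi,\theta)|\le C\ee^{-d\xi}n_\lambda(s)\qquad(\xi\ge0).
\end{equation}

\begin{prop}\label{P.duh}
For $s\ge s_0$,
\begin{equation}\label{duh}
|Z(s)-P_{s-s_0}Z(s_0)|\le C\int_{s_0}^s(1+\xi^2+s-s')^{-3/2}\,n_\lambda(s')\rd s' .
\end{equation}
\end{prop}
\begin{proof}
Since $2k=d-2$, \eqref{rho} takes the form $\partial_sz=\Delta_\cC z+|y|^d\Delta H_\lambda$. The interior estimates give $\jy^j|\nabla^j(\phi-\lambda)|\le C\jy^{1/2}n_\lambda$ for $j\le2$. In the integral defining $H_\lambda$ we have $|y|^2+\tau\asymp\jy^2$ and $0\le\tau\le C\jy^{1/2}$. By the chain rule,
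\[
|\nabla^jH_\lambda|\le C\jy^{1-d-j}n_\lambda,\qquad j\le2 .
\]
Hence the source $|y|^d\Delta H_\lambda$ is bounded by $C\ee^{-|\xi|}n_\lambda$, and its integral over $\cC$ is $\int\Delta H_\lambda=0$. Since $|Z|\le C\ee^{|\xi|/2}$, Duhamel's formula holds for $Z$. Its source is even in $\xi$, and Lemma \ref{L.kernel} applies.
\end{proof}

\section{Nonlinear entropy method}\label{s.ent}

In this section $v_0$ satisfies (A) with $\|v_0-V_D\|_1\le K$. Constants depend only on $d,D,K$.

\subsection{The residual mass}
For elementary data, apply Lemma \ref{L.smooth} with $\lambda=D$ and $\delta=0$ to the solution with datum $\min\{v_0,V_D\}$. By comparison there is a constant $D_0>D$ such that
\begin{equation}\label{D0}
v(s)\ge V_{D_0}\qquad\text{for }s\ge1 .
\end{equation}
This extends to all data in (A) by approximation. By $L^1$ contraction and Fatou's lemma, the map $v_0\mapsto u_*$ is a contraction in $L^1$. By \eqref{BC}, and because $v_*$ concentrates,
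\begin{equation}\label{vstar}
v(s)\ge(1-\ee^{-4s})^kv_*(s),\qquad\int\min\{v_*(s),V_\lambda\}\to0\quad(\lambda>0).
\end{equation}
Put $\mu_\pm(\lambda,s)=\int(v(s)-V_\lambda)_\pm$. For $0<\lambda\le D$ the function $\mu_+(\lambda,\cdot)$ is nonincreasing, so \eqref{vstar} gives $\mu_+(\lambda,s)\ge M_*$. By \eqref{Theta},
\begin{equation}\label{X}
X(s):=\cF[v(s)]-kDM_*\ge k\int_0^D(\mu_+(\lambda,s)-M_*)\rd\lambda+k\int_D^\infty\mu_-(\lambda,s)\rd\lambda\ge0 .
\end{equation}

Let $\vartheta=(d-3)/(d-1)$. Suppose a solution $u$ of \eqref{FDE} has its rescaled version above $V_{D_0}$ at all times. Then $u\ge c(1-4t)^{kd/2}$ in $B_2$. Checking the cases $d=3$, $d=4$ and $d\ge5$, we get
\begin{equation}\label{Phi}
|\Phi(u)|\le C\big(u^\vartheta+(1-4t)^{-3/4}\big)\qquad\text{in }(0,T)\times B_2 .
\end{equation}

\begin{lem}\label{L.frozen}
For elementary data, $s\ge1$ and $\psi\in C_c^\infty(B_2)$,
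\[
\Big|\int(v(s)-v_*(s))\psi\Big|\le C\int(1+v(s))|\Delta\psi| .
\]
\end{lem}
\begin{proof}
The solution of \eqref{FDE} with datum $v(s)$ is $\hat u(\tau,x)=\ee^{2kds}u(t(s)+\ee^{-4s}\tau,\ee^{2ks}x)$. It tends to $v_*(s)$ as $\tau\uparrow T$. It satisfies \eqref{Phi} by \eqref{D0}, and $\hat u\le Cv(s)$ by \eqref{BC}. Now integrate $\frac{\rd}{\rd\tau}\int\hat u\psi=\int\Phi(\hat u)\Delta\psi$ over $(0,T)$.
\end{proof}

\subsection{Comparing entropy and Fisher information}

\begin{prop}\label{P.key}
Let the datum be elementary, $s\ge1$ and $0<\ve\le D/4$. Write $f=D-\phi(s)$, $E=\{f\ge D/2\}$ and $\cI=\cI[v(s)]$. Then
\begin{equation}\label{key0}
\|f\|_{1,\nu}\le C,\qquad I[f]\le C\cI .
\end{equation}
If $\cI$ is small enough in terms of $d,D,K,\ve$, then
\begin{gather}
\int_E(v-V_D)\le M_*+C\cI,\label{key1}\\
X(s)\le\frac{1+C\ve}2\,\|kf\|_{2,\nu}^2+C\cI^{1/2}.\label{key2}
\end{gather}
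\end{prop}

\begin{proof}
By \eqref{D0}, $|f|V_D^{2-m}\le C|v-V_D|$ and $V_D\le Cv$. This gives \eqref{key0}. As $f$ is bounded, it lies in $L^2(\nu)$. For small $\cI\le1$, Lemma \ref{L.level} gives
\begin{equation}\label{level}
\int_{\{|f|>\ve\}}f^2\rd\nu\le C\cI .
\end{equation}

\noindent$\bullet$ \textsc{The set where $v$ is much larger than $V_0$.}
Let $\Lambda=8^k$, so that $\Lambda^{m-1}=1/8$. The set $\Omega=\{v>\Lambda V_0\}=\{p<|y|^2/8\}$ is bounded and stays away from the origin. The function $w=(\Phi(v)-\Phi(\Lambda V_0))_+$ is Lipschitz, and on $\Omega$
\[
-kv\nabla\phi=\nabla w+2ky\,(v-\Lambda^mV_0),\qquad\Lambda^mV_0\le v/8,\qquad w\le|y|^2v/8 .
\]
Multiply the identity by $y$ and integrate over $\Omega$. With $J=\int_\Omega|y|^2v$ we get
\[
(J\cI)^{1/2}\ge-d\int w+\frac{7(d-2)}8J\ge\frac{3d-7}4J .
\]
Hence $J\le4\cI$. On $E\setminus(\Omega\cup B_1)$ we have $v-V_D\le CfV_D^{2-m}\le Cf^2V_D^{2-m}$. With \eqref{level} we conclude that
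\begin{equation}\label{outer}
\int_{E\setminus B_1}(v-V_D)\le C\cI .
\end{equation}

\noindent$\bullet$ \textsc{The capacity estimate.}
The compact set $E'=\{f\ge D/3\}\cap\overline{B_3}$ is a neighbourhood of $E\cap\overline{B_2}$. By \eqref{key0} and \eqref{level}, its Newtonian capacity satisfies
\[
{\rm cap}(E')\le C\int\big|\nabla\big(\chi(y/3)(f-D/4)_+\big)\big|^2\le C\cI .
\]
We use the relation between capacity and the $L^1$ norm of the Laplacian, cf.\ \cite{BMP}. Let $\zeta$ be a mollification of the equilibrium potential of $E'$, fine enough that $\zeta=1$ near $E\cap\overline{B_2}$. Then $0\le\zeta\le1$, and $\zeta$ is the Newtonian potential of a nonnegative function of mass ${\rm cap}(E')$. So $\zeta$, $\nabla\zeta$ and $\Delta\zeta$ are $O(\cI)$ in $L^1(B_2)$, and $\psi=\chi\zeta$ satisfies $\|\Delta\psi\|_1\le C\cI$.

Off $E$ we have $v\le V_{D/2}\le C$. On $E$ we have $\Delta\psi=\Delta\chi$, and on $E\cap B_2$ we have $v\le C(v-V_D)$. Lemma \ref{L.frozen} therefore gives
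\[
\int_{E\cap B_1}v\le\int v\psi\le M_*+C\cI+C\int_{E\cap(B_2\setminus B_1)}(v-V_D).
\]
Together with \eqref{outer}, this proves \eqref{key1}.

\smallskip
\noindent$\bullet$ \textsc{The entropy.}
We use the first formula in \eqref{Theta}. Where $f\le\ve$, it gives $\Theta\le(1+C\ve)\frac k2f^2V_D^{2-m}$. Where $\ve<f<D/2$, it gives $\Theta\le Cf^2V_D^{2-m}$, which contributes $O(\cI)$ by \eqref{level}. On $E$ it gives
\[
\Theta\le D(v-V_D)+\phi_-(v-V_0)_+,\qquad\phi_-=\max\{-\phi,0\}\le|y|^2 .
\]
By \eqref{key1}, it remains to show that the last term has integral $O(\cI^{1/2})$. Its integral over $\Omega$ is at most $J$. Off $\Omega$ it is at most $C\phi_-^2|y|^{-d}$. Since $\phi_-\le f\mathbf 1_E$, \eqref{level} gives $\int_{\xi>0}\phi_-^2\rd\xi\rd\theta\le C\cI$. Since $v\ge V_0$ where $\phi<0$, also $\int_\cC|\partial_\xi\phi_-|^2\le C\cI$. These two bounds imply $\|\phi_-(\xi,\cdot)\|^2_{L^2(\mathbb S^{d-1})}\le C(1+|\xi|)\cI$. Therefore
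\[
\int_{B_1}\phi_-^2|y|^{-d}\rd y\le\int_{\xi<0}\ee^{2\xi}\phi_-\rd\xi\rd\theta\le C\cI^{1/2}.\qedhere
\]
\end{proof}

\section{Proofs of the main results}\label{s.proofs}

We first treat the data in (B), because Corollary \ref{C2} is used in the proof of Theorem \ref{T1}.

\begin{proof}[\bf Proof of Theorem \ref{T2}]
Let $a(s)=\sup_y\jy^{-1/2}|\phi(s,y)-\cD(s)|$ and $\hat a(s)=\sup_{[s-1,s]}a$. Both are bounded for $s\ge s_0$. By \eqref{lower} it suffices to estimate $a$.

Let $L\ge1$. In the ball $B=B_{\ee^L}$, \eqref{phi} is a linear equation for $\phi-\lambda$ with no zero-order term. It is uniformly parabolic, with coefficients bounded uniformly in time. So solutions with zero boundary values decay exponentially, and there is $\ell=\ell(L)$ such that, for $S\ge s_0+\ell$,
\begin{equation}\label{inner}
\sup_B|\phi(S)-\lambda|\le\sup_{[S-\ell,S]\times\partial B}|\phi-\lambda|+\ee^{-L}\sup_B|\phi(S-\ell)-\lambda| .
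\end{equation}
Take $S$ large in terms of $L$, and choose $\lambda=\cD(S)$. Constants denoted by $C$ do not depend on $L$.

\smallskip
\noindent$\bullet$ \textsc{The free term.}
Let $Y(s)=P_{s-s_0}Z(s_0)$. We claim that
\begin{equation}\label{free}
|Y(s,\xi,\theta)|\le C_LS^{-1}\ee^{|\xi|/2}\qquad\text{for }S-\ell\le s\le S .
\end{equation}
For $Y^\perp$ this follows from \eqref{perp}. The spherical mean is
\[
\bar Y(s,\xi)=\frac1\omega\int\rho_\lambda(s_0,y')\big[\gamma_{s-s_0}(\xi-\xi')+\gamma_{s-s_0}(\xi+\xi')\big]\rd y' .
\]
By \eqref{balance}, $\int\rho_\lambda(0)\gamma_S=0$, so \eqref{gmom} gives $|\bar Y(S,0)|\le CS^{-3/2}$. By \eqref{mellin} with $\ve=S^{-1/2}$, $\int|\rho_\lambda(s_0)|\ee^{-|\xi'|/\sqrt S}\rd y'\le C\sqrt S$. Also $|\gamma''_{s-s_0}(\xi\pm\xi')|\le CS^{-3/2}\ee^{(|\xi|-|\xi'|)/\sqrt S}$. Hence
\[
|\bar Y_s|=|\bar Y_{\xi\xi}|\le CS^{-1}\ee^{|\xi|/\sqrt S}.
\]
As $\bar Y$ is even in $\xi$, Taylor's formula proves \eqref{free}.

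\smallskip
\noindent$\bullet$ \textsc{An integral inequality.}
Estimates \eqref{zphi}, \eqref{duh} and \eqref{free} bound $\phi-\lambda$ for $\xi\ge L$ and $S-\ell\le s\le S$. Then \eqref{inner} bounds it in $B$ at time $S$. The result is
\begin{equation}\label{volterra}
a(S)\le\frac{C_L}S+C\sup_{S-\ell\le s\le S}\Big[\ee^{-L/2}n_\lambda(s)+\int_{s_0}^s(L^2+s-s')^{-3/2}n_\lambda(s')\rd s'\Big].
\end{equation}
By \eqref{lower}, $n_\lambda(s')\le\hat a(s')+|\cD(s')-\cD(S)|+C/s'$. The last two terms contribute at most $C_L(S^{-1/2}\mathcal R(S)+S^{-1})$ to \eqref{volterra}, where
\[
\mathcal R(S)=\int_{s_0/S}^1(1-\sigma)^{-3/2}|\cD(\sigma S)-\cD(S)|\rd\sigma .
\]
Again by \eqref{lower}, $|\cD(\sigma S)-\cD(S)|\le C(1-\sigma)$. So $\mathcal R$ is bounded, and by dominated convergence it tends to zero if $\cD$ has a limit.

For the term $\hat a$, split the integral at $S/2$. The kernel is $O(S^{-3/2})$ on the first part, and its total integral is at most $2/L$. Fixing $L$ large, we obtain for all large $S$
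\[
\sqrt S\,a(S)\le\frac12\sup_{S/3\le s\le S}\sqrt s\,a(s)+\frac CS\int_{s_0}^S\hat a(s)\rd s+C_L\big(\mathcal R(S)+S^{-1/2}\big).
\]
The last two terms are bounded, so $\sqrt S\,a(S)$ is bounded. In particular $\hat a\to0$. If $\cD$ has a limit, those two terms therefore tend to zero. Then $\limsup\sqrt S\,a(S)$ is at most half of itself, and so it vanishes.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{C1}]
We have $\int_{B_R}(V_0-V_D)\sim k\omega D\log R$, and an integration by parts gives
\[
\cM(s)=\int_\RR N(\ee^\xi)\,\frac\xi{2s}\,\ee^{-\xi^2/4s}\rd\xi .
\]
The last assertion of the corollary follows by substituting $\xi=\sqrt{4s\tau}$ on $\xi>0$. If (a) holds, then \eqref{two} holds and $\cM(s)=o(\sqrt s)$. So $\cD(s)\to D$ by \eqref{DM}. Theorem \ref{T2} and \eqref{DM} give \eqref{rel}, hence (b). Clearly (b) implies (c).

Assume (c), so that $\phi(s)\to D$ locally in measure. Suppose first that \eqref{log} holds for some $K$. The first term of \eqref{mellin} tends to zero as $S\to\infty$, because $\int\rho(S)|y|^{-\ve}\le C+\int\rho(S)|y|^{-\ve/2}=O(\ee^{\ve^2S/4})$. Thus
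\begin{equation}\label{laplace}
\ve\int\rho(0)|y|^{-\ve}=(2k-\ve)\int_0^\infty\ve^2\ee^{-\ve^2s}\int H|y|^{-2-\ve}\rd y\rd s .
\end{equation}
By \eqref{upper} and \eqref{mellin}, bounded time intervals contribute $O(\ve^2)$. By \eqref{upper} and dominated convergence, as $s\to\infty$ and $\ve\to0$ the inner integral tends to
\[
k\int_0^D\!\!\int\frac{\tau\rd y\rd\tau}{|y|^2(|y|^2+\tau)^{d/2}}=kD\omega\int_0^\infty\frac{r^{d-3}\rd r}{(1+r^2)^{d/2}}=\frac{\omega D}2 .
\]
Let $Q(\xi)=\int_{1<|y|<\ee^\xi}\rho(0)$. We have shown that $\ve\int_0^\infty\ee^{-\ve\xi}\rd Q(\xi)\to k\omega D$. As $Q$ is nondecreasing, Karamata's Tauberian theorem \cite[XIII.5]{Fe} gives $Q(\xi)/\xi\to k\omega D$. This is (a).

It remains to exclude $\limsup Q(\xi)/\xi=\infty$. In that case let $b=3k\omega D$ and
\[
\tilde Q(\xi)=Q(\xi)-\max_{0\le\xi'\le\xi}(Q(\xi')-b\xi').
\]
Then $0\le\tilde Q'\le Q'$ and $\tilde Q(\xi)\le b\xi$, with equality along a sequence $\xi_j\to\infty$. Define $\tilde v_0=v_0$ in $B_1$, and $V_0-\tilde v_0=(V_0-v_0)\tilde Q'/Q'$ outside, with $0/0=0$. This datum satisfies (B) and \eqref{log}. Since $\tilde v_0\ge v_0$, we have $\tilde H\le H$. Applying \eqref{laplace} and \eqref{upper} to $\tilde v$ as above gives
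\[
\limsup_{\ve\to0}\ \ve\int_0^\infty\ee^{-\ve\xi}\rd\tilde Q(\xi)\le k\omega D .
\]
For $\ve=1/\xi_j$ this quantity is at least $b/\ee>k\omega D$, a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{C2}]
Now $\cM(s)\to M$. By \eqref{rel}, $\sqrt s\,(g-MG)\to0$ locally uniformly. By Theorem \ref{T2} and \eqref{DM}, $n_D(s)\le Cs^{-1/2}$.

Use Proposition \ref{P.duh} with $\lambda=D$. The right-hand side of \eqref{duh} is at most $Cs^{-1}+Cs^{-1/2}(1+|\xi|)^{-1}$. Its norm in $L^1(\cC)$ is at most
\[
C\int_{s_0}^s(1+s-s')^{-1}s'^{-1/2}\rd s'=O(s^{-1/2}\log s).
\]
By conservation of relative mass, $Z(s_0)$ is integrable on $\cC$ with integral $-2M$, so \eqref{gauss} applies to the free term. For $\xi\ge0$ we have $2\gamma_s/\omega=G(s)$ and $z=-g\,(1+D\ee^{-2\xi})^{-d/2}$. By \eqref{zphi}, $Z=-g+O(s^{-1/2}\ee^{-\xi})$ there. It follows that $\|g-MG\|_{1,\nu}\to0$ and that, for each $L\ge1$,
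\[
\limsup_{s\to\infty}\ \sqrt s\,\sup_{\xi\ge L}|g-MG|\le C/L .
\]
With the local convergence, this gives the uniform statement. The $L^q$ limits follow because $\sqrt s\,g$ is bounded and tends to $M/(\omega\sqrt\pi)$ locally uniformly.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
Write $M_\infty=M-M_*$.

\smallskip
\noindent$\bullet$ \textsc{Proof of} (i).
Each term is Lipschitz with respect to $v_0$ in $L^1$, uniformly in $s\ge1$. So we may assume that the datum is elementary. By \eqref{EI} there are times $s_j\to\infty$ with $\cI[v(s_j)]\to0$. Put $M_j=\mu_+(D/2,s_j)\ge M_*$. By \eqref{key1}, $M_j\to M_*$.

Fix $j$, and let $\tilde v$ be the solution for $s\ge s_j$ with $\tilde v(s_j)=\min\{v(s_j),V_{D/2}\}$. By Corollary \ref{C2}, and because $\|G(s-s_j)-G(s)\|_{1,\nu}\to0$,
\[
\|\tilde v(s)-V_D-(M-M_j)G(s)V_D^{2-m}\|_1\to0 .
\]
The difference $v-\tilde v$ is nonnegative and has mass $M_j$. Also
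\[
(v_*-(v-\tilde v))_+\le(v_*-v)_++\min\{v_*,V_{D/2}\},
\]
which tends to zero in $L^1$ by \eqref{vstar}. Hence $\|v-\tilde v-v_*\|_1\to M_j-M_*$. The upper limit of the norm in (i) is thus at most $2(M_j-M_*)$. Let $j\to\infty$.

\smallskip
\noindent$\bullet$ \textsc{Lower bound in} (ii).
Fix $\tau>0$ and let $\lambda_\pm=D\mp\tau/(k\sqrt s)$. Then
\[
V_{\lambda_\pm}=V_D\pm\tau s^{-1/2}(1+o(1))V_D^{2-m}
\]
uniformly in $y$. The mass of $v_*$ outside $B_1$ tends to zero, while $G(s)$ and $V_{\lambda_\pm}-V_D$ tend to zero uniformly. Let $q(r)=M_\infty\ee^{-r^2/4}/(\omega\sqrt\pi)$. Part (i) and the substitution $\xi=r\sqrt s$ give
\[
\mu_+(\lambda_+,s)-M_*+\mu_-(\lambda_-,s)\to\omega\int_0^\infty(|q(r)|-\tau)_+\rd r .
\]
Change variables from $\lambda$ to $\tau$ in \eqref{X} and use Fatou's lemma:
\[
\liminf_{s\to\infty}\sqrt s\,X(s)\ge\frac\omega2\int_0^\infty q^2\rd r=\frac{M_\infty^2}{2\omega\sqrt{2\pi}} .
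\]

\noindent$\bullet$ \textsc{Upper bound in} (ii).
We first show that $f=D-\phi$ satisfies
\begin{equation}\label{fL1}
\beta(s):=\sup_{s'\ge s/2}\|kf(s')-M_\infty G(s')\|_{1,\nu}\to0 .
\end{equation}
Let $\bar v=V_D+M_\infty GV_D^{2-m}$ and $\bar f=D+|y|^2-\bar v^{m-1}$, so that $k\bar f=M_\infty G+O(G^2)$. For large $s$ both $v$ and $\bar v$ lie above $V_{D_0}$. Hence $|f-\bar f|V_D^{2-m}\le C|v-\bar v|$, and $|f-\bar f|\le C$ in $B_1$. For $0<r<1$ this gives
\[
\|f-\bar f\|_{1,\nu}\le Cr^d+C\|v-\bar v-v_*\|_1+C\int_{|y|>r}v_* .
\]
Now \eqref{fL1} follows from (i).

Let $v^n$ be the solutions with data \eqref{approx}, and let $X_n,\cI_n,f_n$ be the corresponding quantities. As $v_0^n$ lies between $v_0$ and $V_D$, \eqref{EI} and \eqref{X} give $0\le X_n\le\cF[v_0]$. By Proposition \ref{P.key} and \eqref{Nash},
\[
X_n(s)\le C\,\cI_n(s)^{1/3}\qquad(s\ge1)
\]
when $\cI_n(s)$ is small. Since $X_n$ is bounded, this holds without smallness, with $C$ independent of $n$. By \eqref{EI}, $X_n$ is nonincreasing and $X_n'\le-cX_n^3$ almost everywhere on $(1,\infty)$. Hence $X_n(s)\le Cs^{-1/2}$ for $s\ge2$.

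Fix a small $\ve>0$ and let $s$ be large. By \eqref{EI} there is $s_n\in[(1-\ve)s,s]$ with $\cI_n(s_n)\le C_\ve s^{-3/2}$. Also $I[G(s_n)]\le Cs^{-3/2}$, and $\|f_n(s_n)-f(s_n)\|_{1,\nu}\le C\|v_0^n-v_0\|_1$ by \eqref{D0}. So \eqref{Nash} gives
\[
\limsup_{n\to\infty}\|kf_n(s_n)-M_\infty G(s_n)\|_{2,\nu}^2\le C_\ve\big(s^{-3/2}+s^{-1/2}\beta(s)^{4/3}\big)=o(s^{-1/2}).
\]
By \eqref{key2},
\[
X_n(s)\le X_n(s_n)\le\frac{1+C\ve}2\|kf_n(s_n)\|_{2,\nu}^2+C_\ve s^{-3/4}.
\]
Fatou's lemma and the continuity of $M_*$ give $X(s)\le\liminf_nX_n(s)$. Therefore
\[
\limsup_{s\to\infty}\sqrt s\,X(s)\le\frac{1+C\ve}{\sqrt{1-\ve}}\,\frac{M_\infty^2}{2\omega\sqrt{2\pi}} .
\]
Let $\ve\to0$.

\smallskip
\noindent$\bullet$ \textsc{Proof of} (iii).
If $v_0\le V_0$, then $v\le V_0$. This means $u\le(1-4t)^k|x|^{2-d}$, so $u_*=0$. Next let $v_0-V_D\ge0$ be smooth, of mass $M$, and supported in $B_r$ with $r<1$. Then \eqref{Phi} holds, and $\int_{B_2}u(t)\le C+M$. By H\"older's inequality,
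\[
M-M_*\le\int(v_0-u_*)\chi(x/r)\rd x\le Cr^{-2}\int_0^T\!\!\int_{B_{2r}}|\Phi(u)|\rd x\rd t\le Cr^{d(1-\vartheta)-2}=Cr^{2/(d-1)},
\]
with $C$ independent of $r$. Since $M_*\le M$, the claim follows on letting $r\to0$.
\end{proof}

\section*{Appendix. Proof of Lemma \ref{L.smooth}}

We combine the time-integrated potential of \cite{HP} with the monotonicity \eqref{BC}. A similar pairing is used for upper bounds in \cite{BV}.

\smallskip
\noindent$\bullet$ \textsc{The potential estimate.}
Let $U$ be the solution of \eqref{FDE} corresponding to $V_\lambda$, and let $t_j=t(j)$. For $0\le t\le t_3$ we have $t\asymp s$, $|x|\asymp|y|$ and $|\partial_t\log U|\le C$. Put
\[
W(x)=\int_0^{t_3}\big(\Phi(U)-\Phi(u)\big)\rd t\ge0 .
\]
Then $-\Delta W=(U-u)(0)-(U-u)(t_3)\le\rho_\lambda(0)$ in distributions. As $v$ is regular, $W\to0$ at infinity. By the maximum principle, $W\le C|\cdot|^{2-d}*\rho_\lambda(0)$.

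Let $|x|=R\ge1$ and $\eta=\frac12R^{(\delta-2)/d}$. For $|x'-x|<\eta R$ use $\rho_\lambda(0,x')\le CR^{2-d}$. Elsewhere use $|x-x'|^{2-d}\le C(\eta R)^{2-d}R^\delta|x'|^{-\delta}$. We get
\[
W(x)\le CR^{4-d}\big(\eta^2+\eta^{2-d}R^{\delta-2}\big)\le CR^{4-d}\eta^2 .
\]
Let $\sigma(t)=u(t,x)/U(t,x)$. Then $\Phi(U)-\Phi(u)=U^mh(\sigma)$ and $U^m\asymp R^{4-d}$. Hence
\[
\int_0^{t_3}h(\sigma(t))\rd t\le\frac\tau2,\qquad\text{where }\tau=C\eta^2 .
\]

\noindent$\bullet$ \textsc{Proof of \eqref{layer}.}
Let $R$ be so large that $\tau\le t_2$ and $t_2+\sqrt{\tau t_2}\le t_3$. By \eqref{BC}, $(\log\sigma)'\le k/t+C$. If $\tau\le t\le t_2$, there is $t'\in[t,t+\sqrt{\tau t}]$ with $1-\sigma(t')\le h(\sigma(t'))\le\frac12\sqrt{\tau/t}$. So
\[
\sigma(t)\ge\big(1-\tfrac12\sqrt{\tau/t}\big)\,\ee^{-C\sqrt{\tau/t}} .
\]
This gives $\sigma(t)\ge c$ and $h(\sigma(t))\le C\sqrt{\tau/t}$. If $t<\tau$, then $\sigma(t)\ge c(t/\tau)^k$. Since $m\ge-1/(2k)$, we have $h(\sigma)\le C\sigma^{-1/(2k)}$, and again $h(\sigma(t))\le C\sqrt{\tau/t}$. This is \eqref{layer}.

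\smallskip
\noindent$\bullet$ \textsc{Proof of \eqref{barrier}.}
Enlarging $R_0$, we have $V_\lambda/2\le v\le V_\lambda$ for $|y|\ge R_0$ and $1/4\le s\le2$. There $p\asymp|y|^2$ and $\phi-\lambda\asymp|y|^d\rho_\lambda$. So the mean of $\phi-\lambda$ over an annulus $|y|\asymp R$ in this region is at most $CKR^\delta$. By the interior estimates, $\phi\le C|y|^\delta$ for $|y|\ge R_1=2R_0$ and $1/2\le s\le2$.

In $B_{R_1}$ consider
\[
\bar\phi=A+b(s)(R_1^2-|y|^2),\qquad b(s)=\frac1{2d(s-1/2)},\qquad A=CR_1^\delta+1 .
\]
With $\bar p=|y|^2+\bar\phi$, and since $4k\le2d$,
\[
\bar p\,\Delta\bar\phi-k\nabla\bar p\cdot\nabla\bar\phi=-2db\,\bar p+4kb(1-b)|y|^2\le-2db^2(R_1^2-|y|^2)=\partial_s\bar\phi .
\]
Thus $\bar\phi$ is a supersolution of \eqref{phi}. It exceeds $\phi$ on $\partial B_{R_1}$, and in the whole ball for $s$ close to $1/2$. By comparison, $\phi(1)\le A+R_1^2/d$ in $B_{R_1}$.\qed

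\section{Concluding remarks and open problems}

\noindent{\bf 8.1.} The main theorem of \cite{BGV} also bounds $\||y|^\alpha(v(s)-V_D)\|_2$ by $Cs^{-1/4}$ for $0\le\alpha\le d/2$. Under the assumptions of Corollary \ref{C2}, and if $M\neq0$, the exact order is $s^{-1/2}$ for $\alpha<d/2$ and $s^{-1/4}$ for $\alpha=d/2$.

\medskip
\noindent{\bf 8.2.} Being trapped between two profiles does not imply convergence. For $\phi_0=2+\sin\log\log(3+|y|)$, condition (a) of Corollary \ref{C1} fails for every $D$. By Theorem \ref{T2}, the solution follows the oscillating profile $V_{\cD(s)}$.

\medskip
\noindent{\bf 8.3.} The following questions remain open.

$\bullet$ Corollary \ref{C1} uses the one-sided bound $v_0\le V_0$, which also serves as the Tauberian condition. What is the criterion for data that satisfy neither (A) nor (B)?

$\bullet$ When $M=M_*$, Theorem \ref{T1} only gives $X(s)=o(s^{-1/2})$. What is the next term, under moment conditions in $\log|y|$?

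$\bullet$ Can the condition $M_*=0$ be read directly from the datum?

\end{document}
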